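\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak m}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{F-stability without injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when an Artinian module with an arbitrary Frobenius action is F-stable, in terms of its socle and its stable part. We also determine, up to absolute constants, how often the socle of an F-unstable module can meet its Frobenius images.
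\end{abstract}

\maketitle

\section{Introduction}

Fix a Noetherian local ring $(R,\fm,k)$ of prime characteristic $p$. Frobenius acts on each module $H^i_\fm(R)$, and there are two classical ways of recording what persists when this action is iterated. Hartshorne and Speiser~\cite{HS} intersect the spans of the images of all the iterates. The result, the stable part, was developed further by Lyubeznik~\cite{L} and is now also used to compute lengths of $D$-modules~\cite{KMSZ,HW}. Fedder and Watanabe~\cite{FW} ask instead whether the socle keeps meeting its own images. This property, F-stability, is tied to F-rationality; see also~\cite{E03}. Enescu~\cite{E} showed that when the action is injective, F-stability is equivalent to the nonvanishing of the stable part. The purpose of this paper is to compare the two notions with no hypothesis on the action, and to make the comparison quantitative.

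We first fix notation. A Frobenius action on an Artinian $R$-module $M$ is an additive map $F\colon M\to M$ with $F(rm)=r^pF(m)$. It is also a Frobenius action over $\widehat R$, and we choose a coefficient field $k\subseteq\widehat R$. We write $\langle-\rangle$ for the $k$-span, and set
\[
S=\Soc(M),\qquad t=\dim_kS,\qquad q=p^e,\qquad k_\infty=\bigcap_{e}k^{q}.
\]

\begin{Def}[Hartshorne-Speiser; Fedder-Watanabe]
The \emph{stable part} of $M$ is $M_s=\bigcap_e\langle F^e(M)\rangle$. The module $M$ is \emph{F-stable} if $S\cap F^e(S)\ne0$ for infinitely many $e$, and \emph{F-unstable} otherwise.
\end{Def}

For $e\geq1$ we put $r_e(M)=\dim_{k^q}(S\cap F^e(S))$, and we call $e$ a \emph{return} of $M$ if $r_e(M)\neq0$. Extending $k$ to its separable closure does not change these numbers. Over a separably closed field $M_s$ has a basis fixed by $F$, which identifies $M_s$ with $k^n$ and $F$ with the coordinatewise $p$th power. Both facts are recalled in Section~2.

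Our first result is the general criterion.

\begin{Thm}\label{A}
Let $M$ be an Artinian $R$-module with any Frobenius action.
\begin{enumerate}
\item $S\cap F^e(S)\subseteq M_s$ for all but at most $\binom t2$ exponents $e\ge1$.
\item The sequence $r_e(M)$ is eventually periodic.
\item Let $k$ be separably closed and write $M_s=k^n$ as above. Put $B=S\cap k_\infty^n$ and $C=M_s\cap F^h(S)$, where $h\gg0$. The following are equivalent:
\begin{enumerate}
\item $M$ is F-stable;
\item $(B\otimes_{\FF_p}k)\cap(k_\infty\otimes_{\FF_p}C)\ne0$ in $(k_\infty\otimes_{\FF_p}k)^n$;
\item there are finitely many $\eta_i\in S$ and $c_i\in k_\infty$ such that $\sum_i c_iF^e(\eta_i)$ lies in $S\cap M_s$ for all $e\gg0$ and is nonzero for infinitely many $e$.
\end{enumerate}
\end{enumerate}
\end{Thm}

If $F$ is injective, then $M_s\subseteq S$, so $B=k_\infty^n$ and $C\supseteq\FF_p^n$. Condition (b) then says that $M_s\ne0$, which is the theorem of~\cite{E}. In this case we prove more (Theorem~\ref{inj}): one has $M_s=\langle S\cap F^e(S)\rangle$ for every $e\geq t-\dim_kM_s$, and this range is optimal.

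Over small fields the criterion takes a simpler form.

\begin{Thm}\label{B}
Let $M$ be an Artinian $R$-module with any Frobenius action.
\begin{enumerate}
\item If $k$ is algebraic over $\FF_p$, then $M$ is F-stable if and only if $S\cap M_s\ne0$.
\item If $k_\infty$ is algebraic over $\FF_p$, for instance if $k$ is finitely generated, then $M$ is F-stable if and only if there are $0\ne\eta\in M_s$ and $m\ge1$ such that $F^{me}(\eta)\in S$ for all $e\ge0$.
\end{enumerate}
Each equivalence fails over every field that does not satisfy its hypothesis.
\end{Thm}

Next we ask how many returns are needed to force F-stability. Let $\cN_k(t)$ be the supremum of the number of returns of an F-unstable module with $t$-dimensional socle, taken over all local rings with residue field $k$.

\begin{Thm}\label{C}
There is an absolute constant $c>0$ for which the following hold.
\begin{enumerate}
\item If $k$ is algebraic over $\FF_p$, then $\cN_k(t)=\binom t2$.
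\item If $k$ is perfect and not algebraic over $\FF_p$, then for all $t\ge2$
\[
c\,t^4(1+\log_pt)\ \le\ \cN_k(t)\ \le\ 100\,t^4\bigl(1+2\log_p(2t)\bigr).
\]
\item If $k$ is imperfect, then $\cN_k(t)=\infty$ for all $t\ge6$.
\end{enumerate}
\end{Thm}

Section~2 compares the socle with the stable part. Section~3 proves the criteria and the upper bounds. Section~4 contains the counterexamples and the lower bounds. There we also show that every periodic pattern of returns occurs in the local cohomology of a normal surface singularity.

For a vector, matrix or subspace $X$, we denote by $X^{(j)}$ the result of raising all coordinates to the power $p^j$. We will twice use the standard estimate
\begin{equation}\label{binom}
\sum_{i\le b}\binom ai\le(2.8\,a/b)^b\qquad(1\le b\le a).
\end{equation}

\section{The socle and the stable part}

We rely on the following finiteness theorem; see \cite[Theorem 1.12]{HS}, \cite[Proposition 4.9]{L}, and \cite[Theorem 2.6]{E} for this formulation.

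\begin{Thm}[Hartshorne-Speiser; Lyubeznik]\label{hsl}
The $k$-vector space $M_s$ is finite dimensional, $F$ is injective on it, and $\langle F(M_s)\rangle=M_s$.
\end{Thm}

When $k$ is separably closed, Lang's theorem then provides a basis of $M_s$ fixed by $F$.

\begin{Rem}\label{base}
Let $k\subseteq k'$ be algebraic. The module $M'=k'\otimes_kM$ is Artinian over $k'\widehat\otimes_k\widehat R$, with socle $S'=k'\otimes_kS$ and action $F(c\otimes m)=c^p\otimes F(m)$. Since $k'\otimes_k-$ commutes with intersections of subspaces, $M'_s=k'\otimes_kM_s$.

If the extension is separable, then $k'=k'^q\otimes_{k^q}k$. In that case $M'$, $S'$ and $F^e(S')$ are obtained from $M$, $S$ and $F^e(S)$ by applying $k'^q\otimes_{k^q}-$. Hence $r_e(M')=r_e(M)$.
\end{Rem}

We begin with injective actions. The argument sharpens the chain arguments in \cite[Section 2]{E}.

\begin{Thm}\label{inj}
If $F$ is injective on $M$, then $M_s=\langle S\cap F^e(S)\rangle$ for all $e\ge t-\dim_kM_s$. In particular, $M$ is F-stable if and only if $S\cap F^t(S)\ne0$.
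\end{Thm}

\begin{proof}
A power of $\fm$ kills $M_s$, so $F^e(\fm M_s)\subseteq\fm^{[q]}M_s=0$ for large $e$. Thus $M_s\subseteq S$. In the same way, $F(m)\in S$ implies $m\in S$.

The preimages $S_e=F^{-e}(S)$ therefore form a descending chain of subspaces of $S$ that contain $M_s$. As $S_{e+1}=F^{-1}(S_e)$, the chain is constant from its first repetition on. So it has reached its limit $S_\infty$ when $e\ge t-\dim M_s$, and then $S\cap F^e(S)=F^e(S_\infty)$.

The subspaces $U_e=\langle F^e(S_\infty)\rangle$ of $S$ also descend, and $U_{e+1}=\langle F(U_e)\rangle$. They contain $M_s$ by Theorem~\ref{hsl}, and their intersection lies in $M_s$. Hence $U_e=M_s$ for $e\ge t-\dim M_s$.
\end{proof}

Without injectivity, one inclusion survives for almost all $e$.

\begin{proof}[Proof of Theorem~\ref{A}(1)]
In Remark~\ref{base} we have $M\cap M'_s=M_s$, so we may assume that $k$ is perfect. The twisted polynomial ring $k[F]$ is then a left and right principal ideal domain. The finitely generated module $k[F]S$ is thus a direct sum of cyclic modules \cite[Chapter 3]{J}. Applying Fitting's lemma to the finite dimensional summands, we obtain
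\[
k[F]S=V_0\oplus V_1\oplus V_2,
\]
where $F$ is bijective on $V_0$, nilpotent on $V_1$, and $V_2$ is free over $k[F]$. Note that $V_0\subseteq M_s$. We write $a=a_0+a_1+a_2$ accordingly.

Let $S_{\rm tor}=\{a\in S:a_2=0\}$ have dimension $t'$. For $y\in V_2$ let $\deg y$ be its degree in $F$ with respect to a fixed basis. For $y\in V_1$ let $o(y)$ be the least $j$ with $F^j(y)=0$. Both functions define filtrations by subspaces. So $\deg a_2$ takes at most $t-t'$ values on $S\setminus S_{\rm tor}$, and $o(a_1)$ takes at most $t'$ positive values on $S_{\rm tor}$.

Suppose that $a,b\in S$ and $b=F^e(a)\notin V_0$. If $b_2\ne0$, then $e=\deg b_2-\deg a_2$. Otherwise $a,b\in S_{\rm tor}$ and $b_1\neq0$, so $e=o(a_1)-o(b_1)$. This leaves at most $\binom{t-t'}2+\binom{t'}2\le\binom t2$ possibilities for $e$.
\end{proof}

Thus F-stability always implies $M_s\ne0$. A local ring is called F-stable if one of its local cohomology modules is. The next statement was obtained in \cite[Section 3]{E} for Cohen-Macaulay F-injective rings.

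\begin{Cor}
If $A$ is an algebra of finite type over a regular local ring of characteristic $p$, then $A_P$ is F-stable for only finitely many primes $P$.
\end{Cor}

\begin{proof}
By \cite[Proposition 4.14]{L}, in the form given in \cite[Section 3]{E}, there are only finitely many $P$ such that some $H^i_P(\widehat{A_P})$ has nonzero stable part.
\end{proof}

\section{Returns of the socle}

The remaining work concerns two subspaces, one of which is moved by Frobenius. Periodicity by itself is a dynamical Mordell--Lang statement for the Frobenius map; see~\cite{Y} for results of that type. What matters in the next proposition is that the number of exceptions depends neither on the subspaces nor on the ambient dimension. The counting in Step~2 is in the spirit of a lemma of Goemans on geometrically increasing subset sums; see~\cite{GGJ}.

\begin{Prop}\label{pair}
Let $\kappa\subseteq K$ be fields of characteristic $p$, with $\kappa$ algebraically closed. Let $P\subseteq\kappa^n$ and $Q\subseteq K^n$ be subspaces, over $\kappa$ and $K$ respectively, of dimension at most $t$, where $t\ge1$. For $j\in\ZZ$ put $d(j)=\dim_K(KP^{(j)}\cap Q)$.
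\begin{enumerate}
\item There is a periodic function $\rho$ such that $d(j)=\rho(j)$ for all but at most $(10t^2-1)^2(1+2\log_p(2t))$ integers $j$.
\item If $\rho$ is not identically zero, then $(P\otimes_{\FF_p}K)\cap(\kappa\otimes_{\FF_p}Q)\ne0$ in $(\kappa\otimes_{\FF_p}K)^n$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\FF\subseteq\kappa$ be the algebraic closure of $\FF_p$. Let $\alpha,\beta$ be matrices whose columns are bases of $P,Q$, and let $m$ be their total number of columns. Then $d(j)=m-\rank[\alpha^{(j)}\mid\beta]$. Over the domain $\kappa\otimes_\FF K$ put
\[
\Phi_j=[\alpha^{(j)}\otimes1\mid1\otimes\beta],\qquad\rho(j)=m-\rank\Phi_j.
\]
This rank depends on $j$ only through the ideal of polynomial relations over $\FF$ among the entries of $\alpha^{(j)}$. That ideal arises from the one for $\alpha$ by raising coefficients to the power $p^j$. Since the latter has generators defined over a finite field, $\rho$ is periodic.

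\emph{Step 1: a valuation.} Consider the algebraic closure of the field generated over $\FF$ by the entries of $\alpha$ and $\beta$. It has a real valuation $v$, trivial on $\FF$, with residue field $\FF$: give a transcendence basis rationally independent values and extend. Every finite dimensional $\FF$-subspace then has a basis with pairwise distinct values.

For a matrix $\gamma$, let $L(\gamma)$ be the $\FF$-span of its minors of all sizes, including $1$. If $\pi$ is a $2t\times n$ matrix over $\FF$, then $L(\pi\alpha)\subseteq L(\alpha)$ by the Cauchy--Binet formula. The set of values of $L(\pi\alpha)$ is determined by the dimensions of its images modulo the finitely many steps of the valuation filtration of $L(\alpha)$. These dimensions are ranks of matrices that depend polynomially on $\pi$. So the set of values is the same for all $\pi$ in a dense open set $\mathcal U_\alpha$. Let $\Sigma_\alpha$ be the set of positive differences of these values. Define $\mathcal U_\beta$ and $\Sigma_\beta$ in the same way.

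\emph{Step 2: each of $\Sigma_\alpha,\Sigma_\beta$ is covered by at most $10t^2-1$ intervals of the form $[\sigma,2t\sigma]$.} If this fails for $\Sigma_\alpha$, a greedy choice gives $\sigma_1,\dots,\sigma_s\in\Sigma_\alpha$ with $s=10t^2$ and $\sigma_{i+1}>2t\sigma_i$. Fix $\pi\in\mathcal U_\alpha$ and write $\sigma_i=v(f_i)-v(g_i)$ with $f_i,g_i\in L(\pi\alpha)$. The $(2t)^s$ products
\[
\prod_{i=1}^sf_i^{a_i}g_i^{2t-1-a_i},\qquad0\le a_i\le 2t-1,
\]
have distinct values, so they are linearly independent over $\FF$. Each is a polynomial of degree at most $2t^2s$ in the entries of $\pi\alpha$, of which there are at most $2t^2$. By~\eqref{binom},
\[
(2t)^{10t^2}\le\binom{2t^2(1+s)}{2t^2}\le\bigl(2.8\,(1+10t^2)\bigr)^{2t^2}.
\]
This gives $32t^5\le30.8\,t^2$, which is false. The same argument applies to $\Sigma_\beta$.

\emph{Step 3: if $d(j)\ne\rho(j)$, then $j\in\log_p\Sigma_\beta-\log_p\Sigma_\alpha$.} Suppose that $j$ is not such a difference. Choose $\pi$ with
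\[
\pi^{(-j)}\in\mathcal U_\alpha,\qquad\pi\in\mathcal U_\beta,\qquad\rank\pi\Phi_j=\rank\Phi_j.
\]
Each condition defines a nonempty open set, the last because $m\le2t$. We have $\pi\alpha^{(j)}=(\pi^{(-j)}\alpha)^{(j)}$, so the positive differences of values of $L(\pi\alpha^{(j)})$ form the set $p^j\Sigma_\alpha$. This set is disjoint from $\Sigma_\beta$.

Take bases with distinct values in $L(\pi\alpha^{(j)})$ and in $L(\pi\beta)$. The products of their members then have distinct values. Hence multiplication
\[
L(\pi\alpha^{(j)})\otimes_\FF L(\pi\beta)\longrightarrow K
\]
is injective. By Laplace expansion, its source contains every minor of $\pi\Phi_j$. Therefore $\rank[\alpha^{(j)}\mid\beta]\ge\rank\Phi_j$. The reverse inequality is automatic, so $d(j)=\rho(j)$.

By Step 2, the set $\log_p\Sigma_\beta-\log_p\Sigma_\alpha$ is covered by $(10t^2-1)^2$ intervals of length $2\log_p(2t)$. This proves (1).

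For (2), let $\rho(j)>0$, and consider $\Psi=[\alpha\otimes1\mid1\otimes\beta]$ over $\Lambda=\kappa\otimes_{\FF_p}K$. Its $m\times m$ minors lie in the kernel of
\[
\Lambda\to\kappa\otimes_\FF K,\qquad c\otimes a\mapsto c^{p^j}\otimes a.
\]
This kernel is generated by the elements $c\otimes1-1\otimes c^{p^j}$ with $c\in\FF$. So the minors lie in $\mathfrak n\Lambda$, where $\mathfrak n$ is a maximal ideal of $E\otimes_{\FF_p}E$ for some finite field $E\subset\FF$. That ring is a product of fields, so a nonzero idempotent kills $\mathfrak n$, and with it all the minors. By McCoy's theorem, $\Psi$ has a nonzero kernel. Its two blocks are injective, with images $P\otimes_{\FF_p}K$ and $\kappa\otimes_{\FF_p}Q$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(2) and (3)]
By Remark~\ref{base} we may assume that $k$ is separably closed. Then $\kappa=k_\infty$ is algebraically closed, being perfect and an intersection of separably closed subfields. The subspaces $S\cap F^{-j}(M_s)$ ascend with $j$. Let $h$ be any index from which they are constant, and put $K=k^{p^h}$. Then $C$ is a $K$-vector space of dimension at most $t$.

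The subspaces $\langle S\cap(k^{p^j})^n\rangle$ of $M_s$ descend with $j$. The reduced echelon basis of their limit has entries in every $k^{p^j}$, so the limit is $kB$. Together with part (1), this gives for $e\gg0$
\[
S\cap F^e(S)=S\cap F^{e-h}(C)=kB\cap F^{e-h}(C)=F^{e-h}\bigl(kB^{(h-e)}\cap C\bigr).
\]

Choose $K$-linearly independent $\gamma_1,\dots,\gamma_g\in k$ with $C\subseteq\bigoplus_i\gamma_iK^n$, and identify this sum with $K^{ng}$. The space $kB^{(j)}$ is defined by equations over $\kappa\subseteq K$. So it contains $\sum\gamma_iy_i$, with $y_i\in K^n$, exactly when every $y_i$ lies in $KB^{(j)}$. Applying Proposition~\ref{pair} to $P=B^{\oplus g}$ and $Q=C$, we get
\begin{equation}\label{rd}
r_e(M)=d(h-e)=\rho(h-e)\qquad(e\gg0).
\end{equation}
This proves (2).

If $M$ is F-stable, then $\rho$ is not identically zero. Our identification carries $P\otimes_{\FF_p}K$ into $B\otimes_{\FF_p}k$, so Proposition~\ref{pair}(2) gives (b).

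Assume (b). Write a nonzero element of the intersection as $\sum_{i=1}^mc_i\otimes F^h(\eta_i)$, where $\eta_i\in S$, $0\ne F^h(\eta_i)\in C$, and the $c_i\in\kappa$ are linearly independent over $\FF_p$. For $j\ge0$ apply $c\otimes y\mapsto cy^{p^j}$ in each coordinate. We find that
\[
\sum_ic_iF^{h+j}(\eta_i)\in kB\subseteq S\cap M_s.
\]
If this element is zero, so is $\sum_ic_i^{p^{-j}}F^h(\eta_i)$. That cannot happen for $m$ consecutive values of $j$, because the Moore matrix $(c_i^{p^{-j}})$ is invertible. Hence (c) holds.

Finally, (c) implies (a), since $\sum c_iF^e(\eta_i)=F^e(\sum c_i^{1/q}\eta_i)\in F^e(S)$.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem~\ref{B}]
We start with (2). The condition is sufficient because $F$ is injective on $M_s$. For the converse, let $k'$ be the separable closure of $k$. If $y=z^q$ with $z\in k'$, then $k(y)=k(z)$, so the minimal polynomial of $y$ over $k$ has coefficients in $k^q$. Thus $k'_\infty$ is algebraic over $k_\infty$, and hence over $\FF_p$.

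If $M$ is F-stable, Theorem~\ref{A}(3) for $M'$ gives a nonzero $\eta'\in S'\cap(k'_\infty)^n$. It is fixed by some $F^m$. Write $\eta'=\sum c_i\otimes\eta_i$ with $0\ne\eta_i\in M_s$ and the $c_i\in k'$ independent over $k$. By separability the $c_i^{p^{me}}$ are independent over $k$ as well. So $F^{me}(\eta')\in S'$ forces $F^{me}(\eta_1)\in S$ for all $e\ge0$.

If $k$ is algebraic over $\FF_p$, every element of $M_s\subseteq k'^n$ is fixed by a power of $F$. So (1) follows from (2).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{C}]
Let $M$ be F-unstable. If $k$ is algebraic over $\FF_p$, then $S\cap M_s=0$, and Theorem~\ref{A}(1) allows at most $\binom t2$ returns.

If $k$ is perfect, we may assume that it is algebraically closed. In the proof of Theorem~\ref{A} we can then take $P=B=S\cap M_s$ and $Q=C$, both of dimension at most $t$. By~\eqref{rd}, $\rho$ is identically zero.

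Let $e$ be a return that is not among the exceptions in Theorem~\ref{A}(1). Choose $a\in S$ with $0\ne F^e(a)\in B$. Then $F^h(a)\in C$, and $F^h(a)=(F^e(a))^{(h-e)}$ because $F$ is bijective on $M_s$. So $d(h-e)\ne0$. The number of returns is therefore at most
\[
\binom t2+(10t^2-1)^2\bigl(1+2\log_p(2t)\bigr)\le100\,t^4\bigl(1+2\log_p(2t)\bigr).\qedhere
\]
\end{proof}

\section{Examples}

The numbers $r_e$ are additive in direct sums. In particular, adding copies of $k$ with $F=0$ increases $t$ without changing the returns.

\begin{Ex}
Let $R=k[[x]]$ and $E=k((x))/R$. On $M=E^u$ put
\[
F(m_1,\dots,m_u)=(m_u^p,\ x^{p-1}m_1^p,\ \dots,\ x^{p-1}m_{u-1}^p).
\]
Comparing pole orders shows that $F$ is injective, that $S\cap F^{u-1}(S)\ne0$, and that $S\cap F^u(S)=0$. Hence $M_s=0$. Adding copies of $k$ with its usual Frobenius shows that the range in Theorem~\ref{inj} is optimal for all values of $t$ and $\dim M_s$.
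\end{Ex}

\begin{Ex}
Let $I=\{2,4,\dots,2^t\}$ and $n=2^t$. Let $M$ have basis $y_1,\dots,y_n$, with $F(y_i)=y_{i+1}$ for $i<n$ and $F(y_n)=0$. For each $i\notin I$ let a variable $x_i$ act by $x_iy_i=y_n$ and $x_iy_j=0$ for $j\ne i$. Then $F$ is a Frobenius action over the power series ring in the $x_i$, and $S=\langle y_i:i\in I\rangle$. The returns are the $\binom t2$ distinct positive differences of elements of $I$. This completes the proof of Theorem~\ref{C}(1), and shows that Theorem~\ref{A}(1) is sharp over every field.
\end{Ex}

By a \emph{pair} $(V,T)$ we mean a finite dimensional $k$-vector space $V$ with a Frobenius action, together with a subspace $T$. It defines a $k[x]/(x^2)$-module
\[
M(V,T)=V\oplus V/T,\qquad x(y,\bar z)=(0,\bar y),\qquad F(y,\bar z)=(F(y),0).
\]
Here $S=T\oplus V/T$ has dimension $\dim V$, the stable part is $V_s$, and $S\cap F^e(S)=T\cap F^e(T)$ for $e\ge1$.

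\begin{Lem}\label{transfer}
Let $F$ act on $U=k^N$ by permuting the coordinates and raising them to the $p$th power. Let $A,B\subseteq U$ be subspaces, let $h\ge1$, and let $\tau\in k$ be transcendental over $\FF_p$. There is a pair $(V,T)$ with $\dim V=4N+2h\dim A$ and $V=V_s\oplus\ker F^h$ such that $M=M(V,T)$ has the following properties.
\begin{enumerate}
\item $r_e(M)=\dim_{k^q}(F^e(A)\cap B)$ if $e\ge h$ and $\tau\in k^q$, and $r_e(M)=0$ otherwise.
\item $\dim(S\cap M_s)=2\dim B$, and $F^e(\eta)\notin S$ whenever $0\ne\eta\in S\cap M_s$ and $e\ge1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put
\[
V=(U\otimes k^2\otimes k^2)\oplus\bigoplus_{i=0}^{h-1}k^{2\dim A}\delta_i,
\]
with $F(u\otimes y\otimes z)=F(u)\otimes y^{(1)}\otimes z^{(1)}$ and $F(y\delta_i)=y^{(1)}\delta_{i+1}$, where $\delta_i=0$ for $i\ge h$. Let $\ell=(1,\tau)$ and
\[
A'=A\otimes k^2\otimes\ell,\qquad B'=B\otimes\ell\otimes k^2.
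\]
Choose an isomorphism $\iota\colon A'\to k^{2\dim A}$, and set
\[
T=\{b+a+\iota(a)\delta_0:\ a\in A',\ b\in B'\}.
\]
Then $S\cap M_s=B'$.

Let $e\ge1$, and suppose that $\xi=F^e(b)+F^e(a)+\iota(a)^{(e)}\delta_e$ lies in $T$. It has no $\delta_0$-component, so $\xi\in B'$. If $e<h$, this forces $a=0$.

The vectors $\ell,\ell^{(e)}$ form a basis of $k^2$. Project the middle tensor factor onto $k\ell$ along $k\ell^{(e)}$. This fixes $\xi$ and kills $F^e(b)$. So $\xi=0$ if $a=0$, which proves (2) and the case $e<h$ of (1).

In general the projection shows that $\xi=u\otimes\ell\otimes\ell^{(e)}$ with $u\in\langle F^e(A)\rangle\cap B$. All coordinates of $\xi$ lie in $k^q$. So if $\xi\neq0$, then $u\in F^e(A)$ and $\tau\in k^q$. Conversely, let $e\ge h$, $\tau\in k^q$, and $u=F^e(u_0)\in B$ with $u_0\in A$. Taking $b=0$ and $a=u_0\otimes\ell^{(-e)}\otimes\ell$ gives $\xi=u\otimes\ell\otimes\ell^{(e)}\in T$.
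\end{proof}

\begin{proof}[Proof of the last claim of Theorem~\ref{B}, and of Theorem~\ref{C}(3)]
We use Lemma~\ref{transfer} with $U=B=k$ and $h=1$.

If $k$ is not algebraic over $\FF_p$, take $A=0$. Then $S\cap M_s\ne0$, but $M$ has no returns.

If $k_\infty$ is not algebraic over $\FF_p$, take $A=k$ and $\tau\in k_\infty$. Then every $e$ is a return, but there is no $\eta$ as in Theorem~\ref{B}(2).

If $\theta\in k\setminus k^p$, then $\theta$ is transcendental over $\FF_p$. Take $A=k$ and $\tau=\theta^{p^m}$. Then $t=6$, and the returns are exactly $1,\dots,m$.
\end{proof}

We turn to the lower bound in Theorem~\ref{C}(2). The plan is to place about $t^2$ field elements in each of two subspaces, and to let the residues of $e$ select one element from each for comparison. This accounts for $t^4$ returns. The logarithm comes from being able to select several $p$-power multiples of each exponent, and the next lemma makes this possible. Its proof combines the induced matchings of Alon, Moitra and Sudakov \cite[Section 2.2]{AMS} with the disjoint recovery sets from finite geometries used by Fazeli, Vardy and Yaakobi~\cite{FVY}.

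\begin{Lem}\label{pack}
Let $d\ge2$ and $n=2^{32d}$. There are an integer $\nu$ with $n^2/8\le\nu\le n^2$, an $n\times n$ matrix $Y(z)$ of polynomials in $z_0,\dots,z_{\nu-1}$, and subspaces
\[
Z(i,m)\subseteq k\times k\times k^n\times k^n\qquad(0\le i<\nu,\ 1\le m\le2^{d-1})
\]
with the following property. For all $z\in(k^*)^\nu$ and $a\in k$, there is exactly one $(a,b,u,w)\in Z(i,m)$ with $w=Y(z)u$, and it satisfies $b=z_i^ma$.
\end{Lem}

\begin{proof}
Index rows and columns by the words of length $8d$ in $16$ letters. Call a position \emph{admissible} if its row and column words agree in fewer than $d$ places. The average number of agreements is $d/2$, so at least $n^2/2$ positions are admissible.

Exchanging the letters of the row word and the column word at some places divides the admissible positions into classes. Each class is a cube $\{0,1\}^I$, where $I$ is the set of places of disagreement and $7d<|I|\le8d$. If two positions of a class are at Hamming distance at least $d$, then the row of either and the column of the other agree in at least $d$ places. They therefore meet in a position that is not admissible.

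By~\eqref{binom}, a ball of radius $d$ in a class has fewer than $2^{5d}$ points. As long as half of a class is unused, we can thus greedily choose $2^{2d-1}$ unused positions at mutual distance at least $d$. Call such a set a \emph{block}. We obtain disjoint blocks that cover at least $n^2/4$ positions, and we let $Y$ vanish elsewhere. The rows and columns of any one block then cut out a diagonal submatrix.

Label the positions of a block by the points and the nonvertical lines of the affine plane over $\FF_{2^{d-1}}$. At a point $y$ put a new variable $z_y$. At a line $L$ put $z_L=\prod_{y\in L}z_y$. Over all blocks, this uses $\nu\ge n^2/8$ variables. If $L_1,\dots,L_m$ are distinct nonvertical lines through $y$, then
\[
z_y^m=\prod_{j=1}^m\Bigl(z_{L_j}\prod_{y'\in L_j\setminus\{y\}}z_{y'}^{-1}\Bigr).
\]
Hence $z_i^m=f_1^{\epsilon_1}\cdots f_g^{\epsilon_g}$, where $\epsilon_j=\pm1$ and the $f_j$ are the entries at distinct positions $(\sigma_j,\omega_j)$ of one block.

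Let $(a_j,b_j)$ stand for $(u_{\omega_j},w_{\sigma_j})$ if $\epsilon_j=1$, and for $(w_{\sigma_j},u_{\omega_j})$ if $\epsilon_j=-1$. Define $Z(i,m)$ by
\[
u_\omega=0\ \ (\omega\ne\omega_1,\dots,\omega_g),\qquad a=a_1,\quad b_j=a_{j+1}\ \ (j<g),\quad b_g=b.
\]
In the rows $\sigma_j$, the equation $w=Y(z)u$ says that $b_j=f_j^{\epsilon_j}a_j$. The other rows determine the rest of $w$. The assertion follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{C}(2)]
Since $\cN_k(t)\ge\binom t2\ge1$, we may assume that $t$ exceeds an absolute constant. Put $s=\lfloor t/228\rfloor$ and $d=\lfloor(\log_2s)/160\rfloor\ge2$. Take $n$ and $\nu$ from Lemma~\ref{pack}, and set
\[
\lambda=1+\lfloor(d-1)\log_p2\rfloor,\qquad\mu=\lambda\nu.
\]
Then $n^5\le s$, $\lambda\le n$ and $\mu\le n^3$. By Bertrand's postulate there are primes with
\[
s/n<m_1\le2s/n<m_2\le4s/n,\qquad4s<m_3\le8s<m_4\le16s.
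\]
They all exceed $\mu$. So $G=m_1m_2$, $H=m_3m_4$ and $\mu$ are pairwise coprime.

\emph{Step 1: an equation with $GH\mu$ solutions.} Let
\[
\mathcal X=\{G\mu j:1\le j\le H\},\qquad\mathcal Z=\{H\lambda j:1\le j\le G\nu\}.
\]
The set $\mathcal X$ represents each class modulo $H$ once. The set $\mathcal Z$ represents each multiple of $\lambda$ modulo $G\mu$ once. Fix a transcendental $\tau\in k$, and define $x\colon\ZZ/H\to k^*$ and $z\colon\ZZ/G\to(k^*)^\nu$ by
\[
x(f)=\tau^{p^{-f}}\quad(f\in\mathcal X),\qquad z_i(g)=\tau^{p^g}\quad(g\in\mathcal Z,\ g\equiv i\lambda\bmod\mu).
\]
Given an integer $e$, write $e\equiv i\lambda+l\pmod\mu$ with $0\le i<\nu$ and $0\le l<\lambda$, and consider the equation
\begin{equation}\label{star}
x(e-l)^{p^e}=z_i(e-l)^{p^l}.
\end{equation}
Let $f\in\mathcal X$ and $g\in\mathcal Z$ represent $e-l$ modulo $H$ and modulo $G\mu$, respectively. Then~\eqref{star} says that $e=f+g+l$. The positive integer $f+g+l$ depends only on the class of $e$ modulo $GH\mu$, and it belongs to that class. So~\eqref{star} has exactly $GH\mu$ solutions, all positive.

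\emph{Step 2: two subspaces that test~\eqref{star}.} Let $U$ be the space whose coordinates are a vector
\[
v=(a^{[l]},b^{[l]},u^{[l]},w^{[l]})_{0\le l<\lambda}\in(k\times k\times k^n\times k^n)^\lambda,
\]
vectors $v_j$ of the same shape for $j\in\ZZ/\mu$, and
\begin{gather*}
u_j\in k^n\ \ (j\in\ZZ/m_1),\qquad w_j\in k^n\ \ (j\in\ZZ/m_2),\\
a_j\in k\ \ (j\in\ZZ/m_3),\qquad b_j\in k\ \ (j\in\ZZ/m_4).
\end{gather*}
Let $F$ raise all coordinates to the $p$th power, leave those of $v$ in place, and move the entry with subscript $j$ to subscript $j+1$. We have
\[
\dim U\le6s+24s+(\mu+1)\lambda(2n+2)\le30s+8n^5\le38s.
\]

By the Chinese remainder theorem we may define
\begin{align*}
Y_{jj'}&=Y(z(g))&&\text{where }g\equiv j\bmod m_1,\ \ g\equiv j'\bmod m_2,\\
x_{jj'}&=x(-f)&&\text{where }f\equiv j\bmod m_3,\ \ f\equiv j'\bmod m_4.
\end{align*}
For $j\equiv i\lambda+l\pmod\mu$, let $Z_j$ be the space of those $v$ whose $l$th component lies in $Z(i,p^l)$ and which have $a^{[l']}=0$ and $u^{[l']}=0$ for all $l'\ne l$.

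Let $A_e\subseteq U$ be defined by the following equations, where $l$ runs over $0,\dots,\lambda-1$:
\begin{gather*}
v_e=v,\qquad u_{e-l}=u^{[l]},\qquad w_{e-l}=w^{[l]},\qquad b_{j'+e}=\sum_jx_{jj'}^{p^e}\,a_{j+e},\\
\text{all other $v_j$ and $u_j$ are zero.}
\end{gather*}
Since $k$ is perfect, $F^e(A_0)=A_e$. Let $B\subseteq U$ be defined by
\begin{gather*}
v_j\in Z_j,\qquad a_l=a^{[l]},\qquad b_l=b^{[l]},\qquad w_{j'}=\sum_jY_{jj'}u_j,\\
\text{all other $a_j$ are zero.}
\end{gather*}

Now fix $e\equiv i\lambda+l\pmod\mu$. On $A_e\cap B$ we have $v\in Z_e$, so among the $a_j$ and $u_j$ only $a_l$ and $u_{e-l}$ can be nonzero. The $l$th component $(a,b,u,w)$ of $v$ therefore satisfies
\[
(a,b,u,w)\in Z(i,p^l),\qquad w=Y(z(e-l))\,u,\qquad b=x(e-l)^{p^e}a.
\]
The remaining equations express each other coordinate of $U$ in terms of this component, and impose nothing further. By Lemma~\ref{pack}, $A_e\cap B\ne0$ if and only if~\eqref{star} holds.

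Apply Lemma~\ref{transfer} to $A_0$ and $B$ with $h=1$. We obtain an F-unstable module whose socle has dimension at most $6\cdot38s\le t$. Its number of returns is
\[
GH\mu>\frac{2s^2}{n^2}\cdot32s^2\cdot\frac{\lambda n^2}8=8s^4\lambda.
\]
Since $\lambda\ge\frac12(1+(d-1)\log_p2)$, this is at least an absolute positive constant times $t^4(1+\log_pt)$.
\end{proof}

We finish by showing that nothing can be added to Theorem~\ref{A}(2), and that the periodic behavior occurs in local cohomology.

\begin{Thm}
Let $k$ be algebraically closed and not algebraic over $\FF_p$. Let $(n_e)_{e\ge1}$ be an eventually periodic sequence of nonnegative integers.
\begin{enumerate}
\item There is a $k[x]/(x^2)$-module $M$ of finite length with a Frobenius action such that $r_e(M)=n_e$ for all $e\ge1$.
\item There is a two-dimensional normal local domain $(R,\fm,k)$, essentially of finite type over $k$, such that $r_e(H^2_\fm(R))=n_e$ for all $e\gg0$.
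\end{enumerate}
\end{Thm}

\begin{proof}
(1) The sequence is a finite sum of indicator functions of singletons and of infinite arithmetic progressions. For a singleton $\{h\}$, let $V$ have a basis $y_0\mapsto y_1\mapsto\dots\mapsto y_h\mapsto0$ under $F$, and let $T=\langle y_0,y_h\rangle$. For $\{h,h+N,h+2N,\dots\}$, use Lemma~\ref{transfer} with a cyclic permutation of $N$ coordinates, a coordinate axis $A$, and $B=F^h(A)$.

(2) Use the last construction with the parameter $h$ of Lemma~\ref{transfer} equal to $1$, and with $B$ any coordinate axis. Taking direct sums, we obtain a pair $(V,T)$ with $V=V_s\oplus\ker F$ and $\dim(T\cap F^e(T))=n_e$ for $e\gg0$. Such a $V$ embeds, compatibly with $F$, in $H^1(Y,\cO_Y)$, where $Y$ is a product of at least two ordinary or supersingular elliptic curves.

Cut $Y$ by general hypersurfaces of large degree to get a smooth connected surface $Z$, and then a smooth connected curve $X\subset Z$ with $K_Z+X$ very ample. By Serre duality and vanishing, we may assume that the restriction maps on $H^1(\cO)$ are injective. Thus $T\subseteq H^1(X,\cO_X)$, and $X$ has genus $g\ge2$.

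The annihilator $T^\perp\subseteq H^0(X,K_X)$ contains the annihilator of $H^1(Z,\cO_Z)$, which is the image of $H^0(Z,K_Z+X)$. By Bertini's theorem, $T^\perp$ therefore contains a nonzero form with reduced divisor. This is an open condition, so $T^\perp$ is spanned by such forms $\omega_1,\dots,\omega_m$. Among the zeros of $\omega_i$ choose $g-1$ points that impose independent conditions on $H^0(K_X)$, and let $E_i$ be their sum. Then $H^0(K_X-E_i)=k\omega_i$, and $h^0(E_i)=1$ by Riemann--Roch. By duality,
\begin{equation}\label{kernels}
T=\bigcap_{i=1}^m\ker\bigl(H^1(X,\cO_X)\to H^1(X,\cO_X(E_i))\bigr).
\end{equation}

Choose disjoint reduced divisors $H_1,\dots,H_m$ of degree $2g+1$, and put $E_0=-\sum H_i$. Choose reduced divisors $G_1,\dots,G_{m+1}$, disjoint from these and from each other, with $G_i\sim H_i+E_i-E_{i-1}$ for $i\le m$. This is possible because these classes have degree at least $2g+1$ and so are very ample. We take $\deg G_{m+1}\ge(4m+2)(2g+\sum\deg H_i)$. Put
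\[
D=\sum_{i=1}^{m+1}\frac{G_i}{m+i}-\sum_{i=1}^m\frac{H_i}{m+i-1}.
\]
Rounding down gives
\begin{align*}
\lfloor jD\rfloor&=E_0&&(1\le j\le m),\\
\lfloor(m+j)D\rfloor&=E_0+\sum_{i\le j}(G_i-H_i)\sim E_j&&(1\le j\le m),\\
\deg\lfloor jD\rfloor&\ge j\Bigl(\frac{\deg G_{m+1}}{4m+2}-\sum\deg H_i\Bigr)\ge2g&&(j>2m).
\end{align*}
In particular $\deg D>0$.

By~\cite{D,W}, the ring $A=\bigoplus_{j\ge0}H^0(X,\cO_X(\lfloor jD\rfloor))$ is a finitely generated normal domain of dimension two. Its localization $R$ at $A_+$ has
\[
H^2_\fm(R)=\bigoplus_{j\in\ZZ}H^1(X,\cO_X(\lfloor jD\rfloor)),
\]
with the usual Frobenius action in degree zero.

We compute the degree zero part of the socle. For $1\le j\le m$ we have $A_j=0$. For $j>2m$ the module $H^2_\fm(R)$ vanishes in degree $j$. For $1\le j\le m$ the space $A_{m+j}$ is spanned by one section, with divisor $E_j$. So the degree zero part of the socle is $T$, by~\eqref{kernels}.

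The socle $S$ is graded and lives in finitely many degrees, while $F^e$ multiplies degrees by $q$. Hence $S\cap F^e(S)=T\cap F^e(T)$ for $e\gg0$.
\end{proof}

\begin{Rem}
The two bounds in Theorem~\ref{C}(2) agree only up to a constant factor, which we have not tried to optimize. The modules that give the lower bound have finite length. The last construction does not control the dimension of the socle, so we do not know whether local cohomology modules attain the same order.
\end{Rem}

\end{document}
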